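\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cay}{\textup{Cay}}
\newcommand{\Stab}{\textup{Stab}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\cells}{\mathcal{C}}
\newcommand{\down}{\textup{Down}}

\title[Hyperfinite boundary actions of small cancellation groups]{Hyperfinite boundary actions of\\graphical small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
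We prove that the action of a graphical $Gr(7)$ small cancellation group on the Gromov boundary of its coned-off graph is hyperfinite whenever the components of the defining graph are finite, and also whenever the action is acylindrical. This answers a question of Karpinski, Osajda and Oyakawa for all such coned-off graphs. No bound on the complexity of the components is needed, so the result covers the small cancellation groups which contain expanders. For finite components, we obtain the same conclusion for every hyperbolic Cayley graph lying between the coned-off graph and the graph in which only pieces are coned off. An example shows that hyperfiniteness can fail when both hypotheses are dropped.
\end{abstract}

\maketitle

\section{Introduction}

A Borel action of a countable group is \textbf{hyperfinite} if its orbit equivalence relation is an increasing union of Borel equivalence relations with finite classes. Boundaries of hyperbolic spaces are a major source of hyperfinite actions of non-amenable groups. The first example, a free group acting on its boundary, is due to Dougherty, Jackson and Kechris \cite{DJK}. It was extended to cubulated hyperbolic groups in \cite{HSS} and to all hyperbolic groups in \cite{MS}; see also \cite{NV}. There are analogous theorems for relatively hyperbolic groups \cite{Kar}, for mapping class groups acting on curve graphs \cite{PS}, for acylindrical actions on trees \cite{EOSS}, and for certain graphs with tree decompositions \cite{KM}.

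Oyakawa \cite{Oya} proved that every countable acylindrically hyperbolic group has \emph{some} non-elementary acylindrical action on a hyperbolic Cayley graph whose boundary action is hyperfinite. Such a group has many inequivalent acylindrical actions, and Karpinski, Osajda and Oyakawa ask about the others.

\begin{question}[{\cite[Question 1]{KOO}}]
Suppose a countable acylindrically hyperbolic group acts acylindrically on one of its hyperbolic Cayley graphs. Is the action on the Gromov boundary hyperfinite?
\end{question}

\subsection{Graphical small cancellation groups}
In this paper we settle the question for the coned-off graphs of graphical small cancellation groups. These are a natural test case, because they include groups which admit no amenable action on a compact space.

Let $\Gamma$ be a countable graph whose edges are oriented and labelled by a countable set $S$. Let $G(\Gamma)$ be the group generated by $S$ whose relators are the labels of closed paths in $\Gamma$, and let $W\subseteq G(\Gamma)$ be the set of elements represented by labels of paths in $\Gamma$. The \textbf{coned-off graph} is
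\[
Y=\Cay(G(\Gamma),S\cup W).
\]
Gruber and Sisto \cite{GS} proved that $Y$ is hyperbolic if $\Gamma$ satisfies the small cancellation condition $Gr(7)$, which is weaker than the metric condition $Gr'(\frac16)$. Sufficient conditions for the action on $Y$ to be acylindrical are given in \cite{CG}.

The main theorem of \cite{KOO} gives hyperfiniteness of the action on $\partial Y$ under a metric small cancellation condition, provided there is a uniform bound on the number of simple closed paths through an edge of $\Gamma$. Classical presentations, in which every component of $\Gamma$ is a cycle, satisfy this bound. Expanders do not. Our main result needs neither the bound nor the metric condition.

\begin{thmi}\label{thm:main}
Let $\Gamma$ be a $Gr(7)$--labelled graph with coned-off graph $Y$. Suppose that at least one of the following holds.
\begin{enumerate}[(i)]
\item Every component of $\Gamma$ has finitely many label-preserving automorphisms.
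\item The action of $G(\Gamma)$ on $Y$ is acylindrical.
\end{enumerate}
Then the action of $G(\Gamma)$ on $\partial Y$ is hyperfinite.
\end{thmi}

Condition (i) is automatic when the components are finite. This is the case in Osajda's construction \cite{Osa20} of groups whose Cayley graphs contain expanders.

\begin{cori}
The graphical small cancellation groups containing expanders constructed in \cite{Osa20} act hyperfinitely on the boundaries of their coned-off graphs.
\end{cori}

The proof of Theorem \ref{thm:main} does not bound the number of geodesic rays converging to a boundary point $\xi$. We think of a geodesic in $Y$ as a chain of copies of components of $\Gamma$, and distinguish two cases. If any two chains converging to $\xi$ have a term in common, then chains built by a deterministic rule must merge. Otherwise two chains run side by side forever, and there is a ray in $\Cay(G(\Gamma),S)$ between them, which we call a seam. The $Gr(7)$ condition forces the seam to depend only on $\xi$, up to an initial segment. In both cases $\xi$ is encoded by the tail of a sequence.

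\subsection{Larger actions}
A small cancellation group usually has many hyperbolic Cayley graphs which are less collapsed than $Y$. Abbott and Hume \cite{AH} construct a poset of these, the thin cones, for every classical $C'(\frac1{24})$ presentation. It has continuum many elements unless the relators are products of boundedly many pieces, and its elements are acylindrical when the presentation is uniformly power-free. The next theorem applies to all of them. We write $P\subseteq W$ for the set of elements represented by pieces.

\begin{thmi}\label{thm:larger}
Let $\Gamma$ be a $Gr(7)$--labelled graph in which every component has finitely many label-preserving automorphisms. If $S\cup P\subseteq Z\subseteq S\cup W$ and $X=\Cay(G(\Gamma),Z)$ is hyperbolic, then the action of $G(\Gamma)$ on $\partial X$ is hyperfinite.
\end{thmi}

Some hypothesis beyond the non-metric small cancellation condition is necessary in both theorems.

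\begin{thmi}\label{thm:example}
There is a graph $\Gamma$ with two components, labelled by a finite set and satisfying $Gr(n)$ for every $n$, such that the action of $G(\Gamma)$ on $\partial Y$ is not hyperfinite.
\end{thmi}

\subsection*{Scope of the method}
The constant $7$ is the one needed for $Y$ to be hyperbolic in general. The proof depends on the fact that two copies of components of $\Gamma$ intersect in a tree. We do not answer the Question for arbitrary acylindrical actions.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the background and the only diagram argument we need. In Section \ref{sec:nerve} we replace $Y$ by a nerve and show that its geodesics stay at distance at most one. In Section \ref{sec:seams} we construct geodesic rays and seams. Theorem \ref{thm:main} is proved in Section \ref{sec:hyperfinite}, and Theorems \ref{thm:larger} and \ref{thm:example} in Section \ref{sec:larger}.

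\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolicity}
Let $N$ be a countable connected hyperbolic graph, not necessarily locally finite. Its Gromov boundary $\partial N$, defined using sequences, is a Polish space. We write a geodesic as a sequence of vertices $\alpha=(\alpha_0,\alpha_1,\dots)$. Hyperbolicity provides an integer $D\geq1$ with the following property.
\begin{itemize}
\item[(H)] If $\alpha,\beta$ are geodesic segments or rays starting at $O$, and the Gromov product at $O$ of their other endpoints is at least $n+D$, then $d(\alpha_n,\beta_n)\leq D$.
\end{itemize}
If $\alpha$ is a geodesic ray and $O$ is any vertex, the integers $d(O,\alpha_i)-i$ are non-increasing and bounded below. Hence some tail of $\alpha$ is a tail of a geodesic ray starting at $O$.

An action of $G$ on $N$ is \textbf{acylindrical} if for each $\varepsilon$ there are $R$ and $M$ such that at most $M$ elements of $G$ move both of two given points by at most $\varepsilon$, whenever those points are at least $R$ apart. This property is preserved by coarsely equivariant quasi-isometries.

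The following combination of \cite[Proposition 2.6]{KR} and \cite[Theorem 3.2]{DT} is used only for Theorem \ref{thm:larger}.

\begin{theorem}\label{thm:coneoff}
Let $X$ be a hyperbolic graph with a family of connected, uniformly quasiconvex subgraphs. Let $Y$ be obtained by joining any two vertices in a common member of the family by an edge. Let $\partial_YX\subseteq\partial X$ be the set of endpoints of quasigeodesic rays which are unbounded in $Y$. Then $Y$ is hyperbolic, and the inclusion $X\to Y$ extends to a homeomorphism $\partial_YX\to\partial Y$.
\end{theorem}

\subsection{Borel equivalence relations}
A \textbf{Borel reduction} from $E$ to $F$ is a Borel map $c$ such that $x\,E\,y$ if and only if $c(x)\,F\,c(y)$. Two sequences $(a_i)$ and $(b_i)$ \textbf{share a tail} if there are $m,n$ with $a_{m+i}=b_{n+i}$ for all $i\geq 0$. On sequences in a countable alphabet this relation is called \textbf{tail equivalence}, and it is hyperfinite \cite[Corollary 8.2]{DJK}.

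We use the following standard facts about a countable Borel equivalence relation $E$; see \cite{DJK,JKL}. It is hyperfinite if it is contained in, or Borel reduces to, a hyperfinite relation. It is hyperfinite if its restrictions to an invariant Borel set and to the complement are. Finally, suppose the space is covered by Borel sets $U_1,U_2,\dots$, each of which meets every class in a finite set. Then $E$ has a Borel transversal, and so is hyperfinite. Indeed, from each class one selects the least point, in a fixed Borel linear order, of its intersection with the first $U_n$ that it meets.

\subsection{Small cancellation theory}
We follow \cite{Gru,GS}. The labelling of $\Gamma$ is \textbf{reduced} if every path without backtracking has a freely reduced label. A word is a \textbf{piece} if it labels two paths in $\Gamma$ which are not related by a label-preserving automorphism of $\Gamma$. The graph satisfies $Gr(n)$ if its labelling is reduced and every closed path whose label is a concatenation of fewer than $n$ pieces is null-homotopic in $\Gamma$.

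From now on $\Gamma$ satisfies $Gr(7)$ and $G=G(\Gamma)$. For each letter of $S$ which does not occur in $\Gamma$, we add a component consisting of one edge with that label and with distinct endpoints. This changes neither $G$, nor $Y$, nor any of our hypotheses.

Let $K=\Cay(G,S)$, with one oriented edge for each element of $G\times S$. The action of $G$ on $K$ is free and without inversions. Homotopies of paths always take place in the \emph{graph} $K$ and fix endpoints. We write $\widetilde K$ for the universal covering tree.

Given a vertex $v$ of $\Gamma$ and $g\in G$, there is a unique label-preserving map from the component of $v$ to $K$ sending $v$ to $g$. It is injective by \cite[Lemma 4.1]{Gru}. The images of these maps are called \textbf{cells}, and $\cells$ denotes the countable set of cells. The cells cover $K$, and closed paths in cells normally generate $\pi_1(K)$. The stabiliser of a cell embeds in the automorphism group of the corresponding component.

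A path in $K$ will be called a \textbf{piece} if it lies in two distinct cells. Its label is then a piece in the previous sense: if its two preimages in $\Gamma$ were related by an automorphism, the two cells would coincide. The small cancellation condition therefore gives the following.
\begin{itemize}
\item[($\ast$)] A closed path in a cell which is a concatenation of at most six pieces is null-homotopic.
\end{itemize}

\subsection{Diagrams}
A \textbf{filling} of a closed path $p$ in $K$ is a finite contractible planar $2$--complex $\Delta$ with a combinatorial map from its $1$--skeleton to $K$. This map must send the boundary path of $\Delta$ to $p$, and the boundary of each face $\Pi$ into a specified cell $A_\Pi$. Fillings exist by van Kampen's lemma. The next proof is the usual curvature count, with the reductions of \cite{Gru}.

\begin{lemma}\label{lem:filling}
Let $n\leq 6$.
\begin{enumerate}[(i)]
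\item Let $v_0,\dots,v_n=v_0$ be vertices, and let $A_1,\dots,A_n$ be cells with $v_{i-1},v_i\in A_i$. There are paths $p_i$ in $A_i$ from $v_{i-1}$ to $v_i$ such that $p_1\cdots p_n$ is null-homotopic.
\item Every closed path $p_1\cdots p_n$ in $K$ in which each $p_i$ is a piece is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a filling $\Delta$ of $p_1\cdots p_n$ with as few faces as possible, and then with as few edges as possible. In case (i), minimise over all choices of the $p_i$ as well. It suffices to show that $\Delta$ has no faces. Minimality has four consequences.
\begin{itemize}
\item No face has null-homotopic boundary in $K$. Otherwise we could omit it when writing the boundary label as a product of conjugates of face labels, and van Kampen's lemma would give a filling with fewer faces.
\item Every face $\Pi$ is an embedded disc. Indeed, some simple cycle in $\partial\Pi$ encloses $\Pi$, and the region inside that cycle can be replaced by a single face.
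\item If distinct faces $\Pi,\Pi'$ share an edge then $A_\Pi\neq A_{\Pi'}$, as otherwise we could delete the edge.
\item In case (i), if $\Pi$ has an edge on $p_i$ then $A_\Pi\neq A_i$, as otherwise we could push $p_i$ across $\Pi$.
\end{itemize}

Suppose $\Delta$ has a face, and let $\Delta_0$ be a maximal subcomplex homeomorphic to a disc. Its boundary is a concatenation $q_1\cdots q_n$, where $q_i$ is a possibly trivial path made of edges of $p_i$. Mark the endpoints of the $q_i$ and all vertices of valence at least $3$ in $\Delta_0$. The marked vertices cut the $1$--skeleton of $\Delta_0$ into arcs, and each arc maps to a piece. By ($\ast$), every face is bounded by at least seven arcs.

Let $V,E,F$ count the marked vertices, arcs and faces of $\Delta_0$. Let $E_\partial$ count the boundary arcs, and let $m\leq n$ count the marked vertices of valence $2$. Then
\[
3V\leq 2E+m,\qquad 7F\leq 2E-E_\partial,\qquad m\leq E_\partial .
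\]
Euler's formula gives
\[
6=6V-6E+6F\leq(4E+2m)-6E+(2E-E_\partial-F)\leq m-F\leq 5,
\]
which is a contradiction.
\end{proof}

\section{The nerve}\label{sec:nerve}

In this section we replace $Y$ by a graph whose geodesics can be described exactly. Two cells \textbf{meet} if they have a common vertex; in particular, a cell meets itself. The \textbf{nerve} $N$ is the graph with vertex set $\cells$ in which distinct cells are adjacent if they meet. We denote its metric by $d$.

Two vertices are at distance at most $1$ in $Y$ exactly when they lie in a common cell. Thus $|d_Y(x,y)-d(A,B)|\leq1$ whenever $x\in A$ and $y\in B$. Since $Y$ is hyperbolic \cite[Theorem 3.1]{GS}, so is $N$, and we identify $\partial Y$ with $\partial N$ equivariantly.

The nerve was introduced by Wise for classical presentations. Its systolic geometry in the graphical setting, including the intersection properties below, is due to Osajda and Prytu\l a \cite{OP}. The lemmas in \S\ref{sec:geodesics} are forms of the contraction property of $7$--systolic complexes studied in \cite{Osa08}. We include proofs because our cells may be infinite and $N$ may contain infinite cliques.

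\subsection{Intersections of cells}

\begin{lemma}\label{lem:helly}
If $k\geq2$ distinct cells $A_1,\dots,A_k$ meet pairwise, then their intersection is a non-empty tree.
\end{lemma}

\begin{proof}
Let $x,y\in A_1\cap A_2$. By Lemma \ref{lem:filling}(i) with $n=2$, they are joined by homotopic paths in $A_1$ and in $A_2$. The reduced path in this homotopy class lies in both cells. Thus $A_1\cap A_2$ is connected, and it is a tree by ($\ast$).

If $x,y$ lie in all the $A_i$, then the reduced paths joining them in the various $A_1\cap A_i$, $i\geq2$, coincide by Lemma \ref{lem:filling}(ii). So the total intersection is a tree provided it is non-empty.

We prove that it is non-empty by induction on $k\geq3$. For $j=1,2,3$ choose a vertex $x_j\in\bigcap_{i\neq j}A_i$. We claim that there is a null-homotopic triangle with these vertices whose side from $x_j$ to $x_l$ lies in $\bigcap_{i\neq j,l}A_i$. For $k=3$ this is Lemma \ref{lem:filling}(i). For $k\geq4$ the sides exist by connectedness and are pieces, so Lemma \ref{lem:filling}(ii) applies. The triangle lifts to the tree $\widetilde K$, so its three sides have a common vertex. This vertex lies in every $A_i$.
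\end{proof}

\begin{lemma}\label{lem:large}
The graph $N$ has no induced cycle of length $4$, $5$ or $6$, and its flag complex is simply connected.
\end{lemma}

\begin{proof}
Given such an induced cycle $A_1,\dots,A_n$, choose a vertex in each intersection of consecutive cells, apply Lemma \ref{lem:filling}(i), and lift $p_1\cdots p_n$ to $\widetilde K$. We obtain a cyclic sequence of $n\geq4$ subtrees of a tree in which exactly the consecutive members intersect. This is impossible.

Map $K$ to the flag complex so that each vertex and each edge goes into the simplex spanned by the cells containing it. Since cells are connected, this map is surjective on fundamental groups. It sends each cell $A$ into the closed star of $A$, which is contractible. As closed paths in cells normally generate $\pi_1(K)$, the map is also trivial on fundamental groups.
\end{proof}

\subsection{Geodesics in the nerve}\label{sec:geodesics}
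Fix a cell $O$. The \textbf{level} of a cell $A$ is $d(O,A)$. For $A\neq O$, let $\down(A)$ be the set of neighbours of $A$ of smaller level.

\begin{lemma}\label{lem:modular}
Let $A\neq O$.
\begin{enumerate}[(i)]
\item If $B$ is adjacent to $A$ and has the same level, then $\down(A)\cap\down(B)\neq\emptyset$.
\item Any two cells in $\down(A)$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph is called weakly modular if, for every base vertex, it satisfies (i) together with the following condition: distinct non-adjacent $B,C\in\down(A)$ always have $\down(B)\cap\down(C)\neq\emptyset$. By \cite[Theorem 3.1]{CCHO}, a graph with simply connected flag complex is weakly modular provided that, for every base vertex, the first condition holds when $A$ has level $2$ and the second holds when $A$ has level $3$.

If (i) fails at level $2$, take $A'\in\down(A)$ and $B'\in\down(B)$. The path $A',A,B,B'$ closes up, directly or through $O$, to an induced cycle of length $4$ or $5$. If $A$ has level $3$ and $B,C\in\down(A)$ do not meet, take a shortest path from $B$ to $C$ whose interior lies at levels at most $1$. Together with $A$ it forms an induced cycle of length $4$, $5$ or $6$. Both configurations contradict Lemma \ref{lem:large}.

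Hence $N$ is weakly modular, which proves (i). A failure of (ii) would now give an induced $4$--cycle.
\end{proof}

\begin{lemma}\label{lem:nested}
If $A$ and $B$ meet and have the same level $k\geq1$, then one of $\down(A)$ and $\down(B)$ contains the other. Consequently, if geodesics $\alpha,\beta$ start at $O$ and their terminal cells meet, then $\alpha_i$ meets $\beta_i$ whenever both are defined.
\end{lemma}

\begin{proof}
Suppose $A'\in\down(A)\setminus\down(B)$ and $B'\in\down(B)\setminus\down(A)$. Then $k\geq2$, and $A',A,B,B'$ is an induced path because $N$ has no induced $4$--cycle. By Lemma \ref{lem:modular} there is $C\in\down(A)\cap\down(B)$, and it is adjacent to $A'$ and $B'$. The same lemma gives a cell in $\down(A')\cap\down(C)$ and a cell in $\down(B')\cap\down(C)$, and shows that these two cells meet.

Thus a shortest path from $A'$ to $B'$ with interior at level $k-2$ has length $2$ or $3$. It completes $A',A,B,B'$ to an induced cycle of length $5$ or $6$, a contradiction.

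For the second statement, consider the largest $i$ for which $\alpha_i$ and $\beta_i$ are both defined. These cells meet by hypothesis if the geodesics have equal length, and by Lemma \ref{lem:modular}(ii) otherwise. Now descend one level at a time, using the first statement and Lemma \ref{lem:modular}(ii).
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\alpha,\gamma$ be geodesics starting at $O$, and let $k\geq2$. If some cell $B$ of level $k$ meets both $\alpha_k$ and $\gamma_k$, then $\alpha_{k-2}$ meets $\gamma_{k-2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nested} we may assume that $\alpha_i$ does not meet $\gamma_i$ for $i=k-1,k$. The same lemma shows that every cell of $\down(B)$ meets both $\alpha_{k-1}$ and $\gamma_{k-1}$, so neither of these belongs to $\down(B)$. Using Lemma \ref{lem:modular}(ii) as well, we see that
\[
\alpha_{k-1},\ \alpha_k,\ B,\ \gamma_k,\ \gamma_{k-1}
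\]
is an induced path. As there is no induced $6$--cycle, $\down(\alpha_{k-1})$ and $\down(\gamma_{k-1})$ are disjoint.

Choose $B'\in\down(B)$. Each of these two disjoint non-empty sets is comparable under inclusion with the non-empty set $\down(B')$. Hence both are contained in it, and Lemma \ref{lem:modular}(ii) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:parallel}
If $\alpha,\beta$ are geodesics starting at $O$ and $d(\alpha_n,\beta_n)\leq D$, then $\alpha_i$ meets $\beta_i$ for all $i\leq n-3D$. In particular, if $\alpha,\beta$ are rays from $O$ to the same boundary point, then $\alpha_i$ meets $\beta_i$ for all $i$.
\end{proposition}

\begin{proof}
Choose cells $C^0=\alpha_n,C^1,\dots,C^D=\beta_n$ such that consecutive ones meet. Let $\gamma^j$ be a geodesic from $O$ to $C^j$, with $\gamma^0$ and $\gamma^D$ initial segments of $\alpha$ and $\beta$. By Lemma \ref{lem:nested}, $\gamma^j_i$ meets $\gamma^{j+1}_i$ for $i\leq n-D$. By Lemma \ref{lem:contract} and induction on $j$, $\gamma^0_i$ meets $\gamma^j_i$ for $i\leq n-D-2j$. The statement about rays follows from (H).
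\end{proof}

\section{Strips and seams}\label{sec:seams}

The goal of this section is the following theorem. A point of $\partial N$ is \textbf{double} if it is the endpoint of two geodesic rays which are disjoint as subsets of $\cells$.

\begin{theorem}\label{thm:seam}
To each double point $\xi$ one can associate, $G$--equivariantly, a non-empty family of infinite reduced paths in $K$, called the seams of $\xi$. Every seam of $\xi$ converges to $\xi$ in $Y\cup\partial Y$, and any two seams of $\xi$ share a tail.
\end{theorem}

The same construction will show that every boundary point is the endpoint of a geodesic ray. This needs proof, since $N$ need not be locally finite.

\subsection{Threads}
Call a path in $K$ \textbf{short} if it is a concatenation of at most three pieces. By Lemma \ref{lem:filling}(ii), \emph{two short paths with the same endpoints are homotopic}.

\begin{definition}
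A \textbf{strip} over an interval $I\subseteq\N$ is a pair $(\alpha,\beta)$ of geodesics with the same initial cell such that, for all $i\in I$, the cells $\alpha_i$ and $\beta_i$ are distinct and meet.
\end{definition}

\begin{lemma}\label{lem:short}
Let $(\alpha,\beta)$ be a strip over $\{i,i+1\}$. Any $x\in\alpha_i\cap\beta_i$ and $y\in\alpha_{i+1}\cap\beta_{i+1}$ are joined by a concatenation of three pieces contained in
\[
(\alpha_i\cup\alpha_{i+1})\cap(\beta_i\cup\beta_{i+1}),
\]
of which the first lies in $\alpha_i\cap\beta_i$ and the last in $\alpha_{i+1}\cap\beta_{i+1}$.
\end{lemma}

\begin{proof}
The four cells form a $4$--cycle in $N$, which has a diagonal. By symmetry, assume that $\alpha_i$ meets $\beta_{i+1}$. Lemma \ref{lem:helly} gives vertices
\[
u\in\alpha_i\cap\beta_i\cap\beta_{i+1}\qquad\text{and}\qquad v\in\alpha_i\cap\alpha_{i+1}\cap\beta_{i+1}.
\]
Travel from $x$ to $u$ in $\alpha_i\cap\beta_i$, then to $v$ in $\alpha_i\cap\beta_{i+1}$, and then to $y$ in $\alpha_{i+1}\cap\beta_{i+1}$.
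\end{proof}

Given a strip over $I$ and vertices $x_i\in\alpha_i\cap\beta_i$ for $i\in I$, let $\sigma_i$ be a path from $x_i$ to $x_{i+1}$ as in Lemma \ref{lem:short}. We call the concatenation of the $\sigma_i$ a \textbf{thread} of the strip through $(x_i)$.

\begin{lemma}\label{lem:threads}
With this notation, let $t_i$ be a path in $\alpha_i\cap\beta_i$ from $x_i$ to a vertex $y_i$, for each $i\in I$. Then every short path from $y_i$ to $y_{i+1}$ is homotopic to $t_i^{-1}\sigma_it_{i+1}$.
\end{lemma}

\begin{proof}
The paths $t_i^{-1}$ and $t_{i+1}$ can be absorbed into the first and last pieces of $\sigma_i$. Hence $t_i^{-1}\sigma_it_{i+1}$ is short.
\end{proof}

\subsection{Existence of geodesic rays}

\begin{proposition}\label{prop:rays}
Let $O$ be a cell, and let $(Q_n)$ be a sequence of cells converging to $\xi\in\partial N$. After passing to a subsequence, there is a geodesic ray from $O$ to $\xi$ such that each of its cells lies on a geodesic from $O$ to $Q_n$ for all sufficiently large $n$.
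\end{proposition}

\begin{proof}
We first show that some cell $C\neq O$ lies on a geodesic from $O$ to $Q_n$ for infinitely many $n$. Choose geodesics $\gamma^n$ from $O$ to $Q_n$. By (H) and Proposition \ref{prop:parallel}, after discarding finitely many terms, $\gamma^n_i$ meets $\gamma^m_i$ for all $n,m$ and all $i\leq5$.

If, for some $1\leq i\leq5$, the sequence $(\gamma^n_i)_n$ takes a value infinitely often, we are done. Otherwise pass to a subsequence in which any two of the $\gamma^n$ form a strip over $\{1,\dots,5\}$. Fix two of them, $\alpha$ and $\beta$, and fix a thread $\sigma$ of $(\alpha,\beta)$.

Let $\gamma=\gamma^n$ be any other member of the subsequence. By Lemma \ref{lem:helly} we can choose $y_i\in\alpha_i\cap\beta_i\cap\gamma_i$ for $1\leq i\leq5$. A thread of $(\alpha,\gamma)$ through $(y_i)$ lies in $\gamma_1\cup\dots\cup\gamma_5$. By Lemma \ref{lem:threads} it is homotopic to a path in $\alpha_1\cup\sigma\cup\alpha_5$. The reduced path $\tau$ in this homotopy class is contained in both subgraphs.

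The path $\tau$ runs from $\gamma_1$ to $\gamma_5$, and non-consecutive cells of $\gamma$ do not meet. Therefore $\tau$ contains vertices $u_n\in\gamma_2\cap\gamma_3$ and $v_n\in\gamma_3\cap\gamma_4$. The cell $\gamma_3$ meets neither $\alpha_1$ nor $\alpha_5$, so $u_n$ and $v_n$ lie on the finite path $\sigma$. Hence the pair $(u_n,v_n)$ is constant on an infinite set of indices. Fix $m$ in this set. For every $n$ in the set, replacing $\gamma^n_3$ by $C=\gamma^m_3$ gives another geodesic from $O$ to $Q_n$, as required.

Now pass to these indices, repeat the argument with $C$ in place of $O$, and continue. This gives cells $O=C_0,C_1,\dots$ and a diagonal subsequence such that, for each $j$ and all large $n$, some geodesic from $O$ to $Q_n$ visits $C_0,\dots,C_j$ in order. Joining consecutive $C_j$ by geodesics gives a geodesic ray. It converges to $\xi$ because the Gromov product $(C_j\mid Q_n)_O$ equals $d(O,C_j)$ for large $n$.
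\end{proof}

\subsection{Uniqueness of seams}

\begin{proof}[Proof of Theorem \ref{thm:seam}]
Take two disjoint geodesic rays converging to $\xi$, and a cell $O$. Replace them by rays $\alpha,\beta$ which start at $O$ and have the same respective tails. By Proposition \ref{prop:parallel}, $(\alpha,\beta)$ is a strip over $[k,\infty)$ for some $k$. Choose a thread through vertices $(x_i)_{i\geq k}$.

The part of the thread between $x_i$ and $x_{i+1}$ lies in $\alpha_i\cup\alpha_{i+1}$. So the thread converges to $\xi$ in $Y\cup\partial Y$, and visits each vertex finitely often. A lift of it to $\widetilde K$ therefore converges to an end. Take the ray in $\widetilde K$ from the initial vertex of the lift to this end, and project it to $K$. A \textbf{seam} of $\xi$ is any infinite reduced path which shares a tail with a path obtained in this way, for some choice of the data. This definition is $G$--equivariant. The ray in $\widetilde K$ is contained in the lifted thread, so every seam converges to $\xi$.

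It remains to show that the tail is independent of the choices. It is clearly independent of $k$.

\emph{The thread.} Consider a second thread of $(\alpha,\beta)$, through $(y_i)$, and choose paths $t_i$ as in Lemma \ref{lem:threads}. By that lemma, we can lift the two threads so that, for every $i$, the lifts of $x_i$ and $y_i$ are joined by a lift of $t_i$. Each vertex lies on only finitely many $t_i$, since $t_i\subseteq\alpha_i$. Hence the two lifts converge to the same end.

\emph{The pair of rays.} Let $(\alpha',\beta')$ be a second strip of rays from $O$ to $\xi$. By Proposition \ref{prop:parallel} and Lemma \ref{lem:helly} there are vertices $y_i\in\alpha_i\cap\beta_i\cap\alpha_i'\cap\beta_i'$. For large $i$ we may use them as the vertices of a thread of either strip. Since short paths with the same endpoints are homotopic, the two threads have lifts passing through the same lifts of the $y_i$. These converge to the same end.

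\emph{The base cell.} Let $O'$ be another cell. Tails of $\alpha$ and $\beta$ extend to geodesic rays from $O'$. So there is $s\in\Z$ with $d(O',\alpha_i)=d(O',\beta_{i+s})$ for all large $i$. Proposition \ref{prop:parallel}, applied at $O'$, shows that $\alpha_i$ meets $\beta_{i+s}$. Comparing distances from $O$ gives $|s|\leq1$. By Lemma \ref{lem:helly} there are therefore vertices $y_i\in\alpha_i\cap\beta_i\cap\beta_{i+s}$. They can be used for the strip based at $O$ and for the strip based at $O'$, and we conclude as in the previous step.
\end{proof}

\section{Hyperfiniteness of boundary actions}\label{sec:hyperfinite}

In this section we prove Theorem \ref{thm:main}, and we assume throughout that one of its two hypotheses holds. Theorem \ref{thm:seam} will take care of the double points. For the others we follow geodesic rays chosen by a Borel rule. Comparing such rays with tail equivalence is the strategy of \cite{HSS,MS,NV}.

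\subsection{Points which are not double}
Let $\Omega_0$ be the set of $\xi\in\partial N$ such that the limit
\[
b_\xi(A,B)=\lim_{Q\to\xi}\big(d(A,Q)-d(B,Q)\big)
\]
exists for all cells $A,B$. For fixed $A$, $B$ and $k\in\Z$, the set of $\xi$ at which this limit exists and equals $k$ is open. Hence $\Omega_0$ is an invariant Borel set, and $b_\xi(A,B)$ is a continuous function on it.

If $\xi$ is not double, then any two geodesic rays converging to $\xi$ have infinitely many cells in common, as we see by applying the definition to their tails.

\begin{lemma}\label{lem:busemann}
Every point which is not double belongs to $\Omega_0$.
\end{lemma}

\begin{proof}
Suppose $\xi$ is not double, and fix $A$ and $B$. Along each geodesic ray $\rho$ converging to $\xi$, the integer $d(A,\rho_i)-d(B,\rho_i)$ is eventually constant. Its eventual value $k_0$ does not depend on $\rho$, because two such rays have infinitely many common cells.

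Let $Q_n\to\xi$ be a sequence along which $d(A,Q_n)-d(B,Q_n)$ has a constant value $k$. Apply Proposition \ref{prop:rays} at $A$, and then apply it at $B$ to the resulting subsequence. Each cell $C$ common to the two rays lies on geodesics from both $A$ and $B$ to some $Q_n$. Hence $d(A,C)-d(B,C)=k$. There are infinitely many such $C$, so $k=k_0$. As $d(A,\cdot)-d(B,\cdot)$ takes finitely many values, the limit exists.
\end{proof}

For $\xi\in\Omega_0$, let $\down_\xi(A)$ be the set of neighbours $B$ of $A$ with $b_\xi(A,B)=1$. It is non-empty by Proposition \ref{prop:rays}. Any two of its members meet, by Lemma \ref{lem:modular}(ii) applied with a base cell close to $\xi$.

If $A_{i+1}\in\down_\xi(A_i)$ for all $i\geq0$, then $(A_i)$ is a geodesic ray converging to $\xi$. Indeed, for fixed $i$ and all $Q$ close to $\xi$ we have $d(A_0,Q)-d(A_i,Q)=i$, so $A_0,\dots,A_i$ is an initial segment of a geodesic from $A_0$ to $Q$.

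\begin{lemma}\label{lem:transversal}
The diagonal action of $G$ on $\cells\times\Omega_0$ is free and has a Borel transversal.
\end{lemma}

\begin{proof}
Fix a cell $A$. We claim that every $\xi\in\partial N$ has an open neighbourhood $U$ such that $hU\cap U\neq\emptyset$ for only finitely many $h\in\Stab(A)$. Under hypothesis (i) this is trivial, as $\Stab(A)$ is finite.

Under hypothesis (ii), let $R$ be the constant given by acylindricity of the action on $N$ for $\varepsilon=2D$, and let $\alpha$ be a geodesic ray from $A$ to $\xi$. By (H) we can choose $U$ so that $d(\alpha_R,\beta_R)\leq D$ for every geodesic ray $\beta$ from $A$ to a point of $U$. If $h\in\Stab(A)$ and $\eta,h\eta\in U$, apply this to a ray $\beta$ from $A$ to $\eta$ and to $h\beta$. We get $d(\alpha_R,h\alpha_R)\leq2D$, which leaves finitely many possibilities for $h$.

Countably many such sets $U$ cover $\partial N$, so the action of $\Stab(A)$ on $\Omega_0$ has a Borel transversal. Letting $A$ range over representatives of the $G$--orbits in $\cells$ gives a Borel transversal for $\cells\times\Omega_0$.

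The claim also shows that the stabiliser $H$ of a pair $(A,\xi)\in\cells\times\Omega_0$ is finite. Choose $B\in\down_\xi(A)$. By Lemma \ref{lem:helly}, the subgraph $A\cap\bigcap_{h\in H}hB$ is a non-empty tree. The finite group $H$ acts on it freely and without inversions, so $H$ is trivial.
\end{proof}

\subsection{Reduction to tail equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enumerate $\cells$, and let $\mathcal T$ be a transversal as in Lemma \ref{lem:transversal}. For $(A,\xi)\in\cells\times\Omega_0$, let $g(A,\xi)$ be the unique $g\in G$ with $(A,\xi)\in g\mathcal T$. For $(A,\xi)\in\mathcal T$, let $f_\xi(A)$ be the first cell of $\down_\xi(A)$, and extend $f$ by the rule $f_{h\xi}(hA)=hf_\xi(A)$. Both $g$ and $f$ are Borel and equivariant.

Let $\Omega$ be the set of $\xi\in\Omega_0$ such that the sequences $(f_\xi^n(A))_n$ and $(f_\xi^n(B))_n$ share a tail for all cells $A,B$. This is an invariant Borel set. These sequences are geodesic rays converging to $\xi$, and they share a tail as soon as they have one cell in common. By Lemma \ref{lem:busemann}, every point outside $\Omega$ is therefore double. We reduce the orbit relation to tail equivalence on $\Omega$ and on its complement.

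\medskip
\noindent\textbf{Case 1: $\xi\in\Omega$.} Fix a cell $O$. Put $A_n(\xi)=f_\xi^n(O)$ and $g_n(\xi)=g(A_n(\xi),\xi)$, and define a Borel map $c\colon\Omega\to(\cells\times G)^{\N}$ by
\[
c_n(\xi)=\big(g_n(\xi)^{-1}A_n(\xi),\ g_n(\xi)^{-1}g_{n+1}(\xi)\big).
\]
If $\eta=h\xi$, then $hA_n(\xi)=f^n_\eta(hO)$, and this sequence shares a tail with $(A_n(\eta))_n$. By equivariance of $g$, the sequences $c(\xi)$ and $c(\eta)$ share a tail.

Conversely, suppose $c_{l+n}(\xi)=c_{m+n}(\eta)$ for all $n\geq0$, and set $h=g_m(\eta)g_l(\xi)^{-1}$. The second coordinates give $hg_{l+n}(\xi)=g_{m+n}(\eta)$ for all $n$. The first coordinates then give $hA_{l+n}(\xi)=A_{m+n}(\eta)$. Taking limits, $h\xi=\eta$.

\medskip
\noindent\textbf{Case 2: $\xi\notin\Omega$.} Let $\mathcal R$ be the set of pairs $(\xi,\gamma)$ such that $\xi\notin\Omega$ and $\gamma$ is a seam of $\xi$. Being a seam means that there exist rays and a thread satisfying Borel conditions, so $\mathcal R$ is analytic.

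By Theorem \ref{thm:seam}, an infinite reduced path $\gamma$ fails to be a seam of a point $\xi\notin\Omega$ exactly when there is $(\xi,\gamma')\in\mathcal R$ such that $\gamma$ and $\gamma'$ do not share a tail. Hence the complement of $\mathcal R$ is analytic too, and $\mathcal R$ is Borel by Souslin's theorem \cite[14.11]{Kec}. Each $\xi$ has countably many seams, so the Lusin--Novikov theorem \cite[18.10]{Kec} gives a Borel choice of a seam $\gamma_\xi$. Let $c(\xi)\in(S\sqcup S^{-1})^{\N}$ be its label.

If $\eta=h\xi$, then $h\gamma_\xi$ and $\gamma_\eta$ share a tail, and so do their labels. Conversely, if the labels share a tail, then some $h\in G$ sends a tail of $\gamma_\xi$ to a tail of $\gamma_\eta$. Since seams converge to their boundary points, $h\xi=\eta$.
\end{proof}

\section{Larger actions and infinite stabilisers}\label{sec:larger}

We now prove Theorems \ref{thm:larger} and \ref{thm:example}, in \S\ref{sec:thin} and \S\ref{sec:example} respectively.

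\subsection{Partially coned-off graphs}\label{sec:thin}
Let $X=\Cay(G,Z)$ be as in Theorem \ref{thm:larger}. The endpoints of an edge of $X$ lie in a common cell, and the endpoints of a piece are at distance at most $1$ in $X$. In this subsection we identify a cell with the subgraph of $X$ induced on its vertices.

\begin{lemma}\label{lem:retract}
The cells are uniformly quasiconvex in $X$. The $r$--neighbourhoods in $X$ of two distinct cells intersect in a set of vertices of diameter at most $14r+3$.
\end{lemma}

\begin{proof}
Fix a cell $A$. For each cell $C\neq A$, choose a geodesic in $N$ from $A$ to $C$, and let $C^*$ be the cell following $A$ on it. Define $\pi\colon G\to A$ to be the identity on $A$. For $x\notin A$, choose a cell $C_x$ containing $x$, and let $\pi(x)$ be a vertex of $A\cap C_x^*$.

Let $C\neq A$ and $x\in C$. If $x\in A$, then $C^*=C$ and $\pi(x)\in A\cap C^*$. If $x\notin A$, then $C_x^*$ meets $C^*$ by Lemma \ref{lem:nested}. By Lemma \ref{lem:helly}, a piece in $A$ then joins $\pi(x)$ to $A\cap C^*$. It follows that any two vertices of $\pi(C)$ are joined by three pieces in $A$.

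Thus $\pi(C)$ has diameter at most $3$ in the path metric of $A$, and $\pi$ is a $3$--Lipschitz retraction onto $A$ with this metric. So the cells are uniformly quasi-isometrically embedded, and hence uniformly quasiconvex. A vertex $x$ within $r$ of both $A$ and $C$ satisfies $d_X(x,\pi(x))\leq4r$ and $d_X(\pi(x),\pi(C))\leq3r$. This gives the second statement.
\end{proof}

In particular, Theorem \ref{thm:coneoff} applies to $X$ and $Y$. Moreover, the limit sets $\Lambda A\subseteq\partial X$ of distinct cells are disjoint.

\begin{lemma}\label{lem:bounded}
Every $\xi\in\partial X\setminus\partial_YX$ lies in the limit set of a cell.
\end{lemma}

\begin{proof}
The point $\xi$ is the limit in $X\cup\partial X$ of a sequence which is bounded in $Y$. Let $m\geq1$ be least such that there are vertices $x_n\to\xi$ with $d_Y(1,x_n)=m$. Choose a cell $C_n$ containing $x_n$ and a vertex $z_n$ with $d_Y(1,z_n)=m-1$.

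No subsequence of $(z_n)$ converges to $\xi$, so the Gromov products $(x_n\mid z_n)_1$ in $X$ are bounded. By quasiconvexity, the cells $C_n$ pass uniformly close to $1$ in $X$. Hence there is $r$ such that, for all $n$, a geodesic $[1,x_n]$ of $X$ lies in the $r$--neighbourhood of $C_n$.

As $n,n'\to\infty$, the geodesics $[1,x_n]$ and $[1,x_{n'}]$ stay uniformly close for longer and longer times. By Lemma \ref{lem:retract}, the sequence $(C_n)$ is eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:larger}]
The set $\Lambda=\bigcup_{A\in\cells}\Lambda A$ is invariant and Borel. If $\xi$ and $h\xi$ both lie in $\Lambda A$, then $h$ belongs to the finite group $\Stab(A)$. So each $\Lambda A$ meets every orbit in a finite set, and the action on $\Lambda$ is hyperfinite.

By Lemma \ref{lem:bounded} and Theorem \ref{thm:coneoff}, there is a continuous equivariant injection $\partial X\setminus\Lambda\to\partial Y$. It is a Borel reduction of orbit relations, so the action on $\partial X\setminus\Lambda$ is hyperfinite by Theorem \ref{thm:main}.
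\end{proof}

\subsection{A boundary action which is not hyperfinite}\label{sec:example}
Actions on trees need not be hyperfinite on the boundary; see \cite{EOSS}. We show that one such tree is the nerve of a small cancellation presentation.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $G$ be the kernel of the reduction map $\SL_2(\Z[\frac12])\to\SL_2(\Z/3\Z)$. It contains the elementary matrices with off-diagonal entry in $3\Z[\frac12]$, so it is dense in $\SL_2(\Q_2)$. By \cite[II.1.4]{Ser}, its action on the Bruhat--Tits tree $T$ of $\SL_2(\Q_2)$ gives a splitting $G=H_1*_{H_0}H_2$ with Bass--Serre tree $T$. Here $H_1\cong H_2$ is the principal congruence subgroup of level $3$ in $\SL_2(\Z)$, which is a finitely generated non-abelian free group, and $H_0$ has finite index in $H_1$.

Let $S_0$ be a free basis of $H_0$. For $i=1,2$, let $S_i$ be a finite generating set of $H_i$, and treat $S_0,S_1,S_2$ as disjoint alphabets. Set
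\[
\Gamma=\Cay(H_1,S_0\sqcup S_1)\sqcup\Cay(H_2,S_0\sqcup S_2).
\]
Then $G(\Gamma)=G$. The label-preserving automorphisms are transitive on the vertices of each component. A piece must therefore occur in both components, and so is a word in $S_0^{\pm1}$. A closed path labelled by such a word is null-homotopic, because $S_0$ is a free basis. Thus $\Gamma$ satisfies $Gr(n)$ for all $n$.

The cells correspond to the cosets of $H_1$ and $H_2$. Hence $N=T$ and $\partial Y=\mathbb P^1(\Q_2)$. The group $H_1$ fixes a vertex of the $3$--regular tree $T$, so it preserves a non-atomic probability measure on $\partial T$. Its non-trivial elements are not scalar, so each fixes at most two points of $\mathbb P^1(\Q_2)$. An essentially free, probability measure preserving action of a non-amenable group is not hyperfinite \cite[Proposition 1.7]{JKL}. So the action of $H_1$ on $\partial Y$ is not hyperfinite, and neither is that of $G$.
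\end{proof}

\end{document}
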